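# Facets of the totally balanced and exact cones: typical structure, enumeration and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kroupa and Studený proved that the facets of the cone of totally balanced games correspond to the irreducible min-balanced systems. We show that, apart from a proportion $(1/2+o(1))^n$ of all min-balanced systems, a system gives a facet exactly when every two of its members intersect. We deduce a two-term asymptotic formula for the number of facets, and we prove that recognising facets is nevertheless coNP-complete. We also show that the cone of exact games has exponentially fewer facets than the totally balanced cone, and that almost none of them has the form conjectured by Kroupa and Studený.

## 1. Introduction

Let $N=[n]$, and let $\chi_S$ be the incidence vector of $S\subseteq N$. A *game* is a function $m:2^N\to\mathbb R$ with $m(\emptyset)=0$. Its *core* consists of the $x\in\mathbb R^n$ with $x(N)=m(N)$ and $x(S)\ge m(S)$ for all $S$.

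A game is *totally balanced* if each of its subgames has a nonempty core. It is *exact* if for each $S$ some core element satisfies $x(S)=m(S)$. These games form polyhedral cones $\mathcal T_n\supseteq\mathcal E_n$. Let $F_T(n)$ and $F_E(n)$ be their numbers of facets.

A *min-balanced system* is a family $\mathcal B$ of at least two subsets of $N$, with linearly independent incidence vectors, such that $\chi_{\bigcup\mathcal B}=\sum_{S\in\mathcal B}\lambda_S\chi_S$ with all $\lambda_S>0$. Its *carrier* $\bigcup\mathcal B$ may be a proper subset of $N$. Its inequality is
$$m\Big(\bigcup\mathcal B\Big)\ge\sum_{S\in\mathcal B}\lambda_S\,m(S).\tag{1}$$
We call $\mathcal B$ *intersecting* if no two of its members are disjoint. Put
$$Q_n=\frac{2^{n^2-n+1}}{n!}.$$

### Previous results

- Kroupa and Studený [1] proved that the facets of $\mathcal T_n$ are the inequalities (1) with $\mathcal B$ *irreducible*. This is a condition on conic hulls, quantified over all subsets of the carrier. These systems are catalogued for $n\le5$ in [2].
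- They conjectured that the facets of $\mathcal E_n$ are the irreducible inequalities (1) with carrier different from $N$, together with their conjugates under $S\mapsto N\setminus S$. Studený and Kratochvíl [3] characterised the facets of $\mathcal E_n$. They showed that the conjectured inequalities are facets but that the list is incomplete.
- García-Segador, Grabisch, Laplace Mermoud and Miranda [4], and independently Bludov and Zuev [5], proved that there are $(1+o(1))Q_n$ min-balanced systems with carrier $N$. This counts the facets of the larger cone of *balanced* games.

These results give $F_T(n)\le(1+o(1))Q_n$. To my knowledge, the proportion of irreducible systems, the complexity of recognising them, and the proportion of facets of $\mathcal E_n$ covered by the conjecture were not known.

### New results

**Theorem 1.**

(a) Among all min-balanced systems on subsets of $[n]$, the equivalence
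$$\text{(1) defines a facet of }\mathcal T_n\iff\mathcal B\text{ is intersecting}$$
fails for a proportion $(1/2+o(1))^n$. This is both an upper and a lower bound.

(b) The number of facets is
$$F_T(n)=Q_n\left(1-\binom n2\Big(\frac34\Big)^{n-1}+O\Big(n^3\big(\tfrac58\big)^n\Big)\right).$$

The next theorem shows that, unless P = NP, no polynomial-time criterion can remove the exceptions in (a).

**Theorem 2.** Given a min-balanced system, it is coNP-complete to decide whether (1) defines a facet of $\mathcal T_n$. This holds even for intersecting systems in which every player lies in exactly four members and all weights equal $1/4$. With one further player lying in no member, the same question for the exact cone is coNP-complete.

**Theorem 3.** There is $c>0$ such that, for large $n$,
$$(1-o(1))\,n^3\Big(\frac38\Big)^{n-1}Q_n\le F_E(n)\le e^{-cn}Q_n.$$
The inequalities conjectured in [1] form a proportion at most $(2+o(1))\,n^{-1}(2/3)^{n-1}$ of the facets of $\mathcal E_n$.

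Theorem 3 does not determine the exponential rate of $F_E(n)/Q_n$.

**Sources of the methods.** The sign-flipping argument goes back to Wendel [6] and is the basis of [4, 5]. The union bound in §4.2 follows Odlyzko [7]. Section 6 uses a Kashin-type inequality and the compressible/incompressible dichotomy as in [8].

## 2. Facets as empty cells

We first put the characterisations of [1, 3] in a common form suitable for counting. The analogous criterion for affine point sets is known in terms of reduced circuits [9, 10].

Let $X$ be a finite set of nonzero vectors in a Euclidean space, no two on the same ray. Let $C(X)$ be the cone of functions $f:X\to\mathbb R$ that are pointwise minima of linear functionals.

A *cell* is a pair $(B,w)$, where $B\subseteq X$ is linearly independent, $w\in X\setminus B$, and $w=\sum_{b\in B}\lambda_bb$ with all $\lambda_b>0$. Its inequality is $f(w)\ge\sum\lambda_bf(b)$. The cell is *empty* if
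$$X\cap\operatorname{cone}B=B\cup\{w\}.$$
A *positive circuit* is a minimal dependence $\sum\lambda_bb=0$ with all $\lambda_b>0$. Its inequality is $0\ge\sum\lambda_bf(b)$.

**Proposition 4.** The cone $C(X)$ is full-dimensional and is defined by the inequalities of cells and positive circuits. A cell defines a facet if and only if it is empty. Distinct empty cells define distinct facets.

*Proof.* By linear programming duality, $f\in C(X)$ if and only if $f(w)\ge\sum\nu_xf(x)$ whenever $w\in X$, $\nu\ge0$ and $\sum\nu_xx=w$. For fixed $w$, the vertices of this polyhedron of vectors $\nu$ are the trivial representation and the cells. Its extreme rays are the positive circuits. This gives the description.

The function $-\|x\|$ satisfies all these inequalities strictly, so the cone is full-dimensional. The signs in a cell inequality determine the cell, so distinct cells give non-proportional inequalities.

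Suppose $u=\sum\mu_bb$ is a further point of $X\cap\operatorname{cone}B$. For small $t>0$, the inequality of $(B,w)$ is the sum of the valid inequalities
$$tf(u)\ge t\sum\mu_bf(b),\qquad f(w)\ge tf(u)+\sum(\lambda_b-t\mu_b)f(b).$$
Both involve $u$, so the cell does not define a facet.

Now let $(B,w)$ be empty, and put $g(x)=\operatorname{dist}(x,\operatorname{cone}B)+\varepsilon\|x\|$. Then $g(\sum\nu_xx)<\sum\nu_xg(x)$ whenever $\nu\ge0$ has at least two nonzero entries. Define $f=-g$ on $X\setminus\{w\}$ and $f(w)=\sum\lambda_bf(b)$.

Every listed inequality whose left side is not $f(w)$ is strict at $f$. To see this, replace any occurrence of $w$ on the right by its expansion in $B$ and use the property of $g$.

For another cell $(B',w)$, emptiness and uniqueness of the expansion of $w$ show that $B'$ has a point outside $\operatorname{cone}B$. As $\varepsilon\to0$, the left side of its inequality tends to $0$ and the right side tends to a negative number.

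So for small $\varepsilon$, the inequality of $(B,w)$ is tight at $f$ and all others are strict. It therefore defines a facet. ∎

**The totally balanced cone.** By Kalai and Zemel [11], totally balanced games are the minima of finitely many additive games. Thus $\mathcal T_n=C(X_T)$ with $X_T=\{0,1\}^n\setminus\{0\}$. There are no positive circuits, and the cells are the min-balanced systems. Hence (1) is a facet exactly when $\operatorname{cone}\{\chi_S:S\in\mathcal B\}$ contains no 0/1 vector except $0$, its generators and $\chi_{\bigcup\mathcal B}$.

**The exact cone.** Let $n\ge3$, and let $X_E$ consist of the images in $\mathbb R^n/\mathbb R\mathbf 1$ of the vectors $\chi_S$ with $\emptyset\ne S\ne N$. By definition, $m$ is exact if and only if
$$f(S)=m(S)-|S|\,m(N)/n$$
lies in $C(X_E)$. The linear map $m\mapsto f$ is onto, so the facets of the two cones correspond.

Positive circuits give no facets here. For a circuit with at least three elements, normalise $\lambda_a=1$ for one element $a$. Its inequality is the sum of
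$$f(-a)\ge\sum_{b\ne a}\lambda_bf(b),\qquad 0\ge f(a)+f(-a).$$
A two-element circuit is a partition $N=S\sqcup R$, where we may assume $|S|\ge2$. For $\emptyset\ne P\subsetneq S$, its inequality is the sum of
$$f(P\cup R)\ge f(P)+f(R),\qquad f(P)\ge f(P\cup R)+f(S).$$
Therefore **$F_E(n)$ is the number of empty cells of $X_E$.**

## 3. Probabilistic tools

A *random sign matrix* or vector has independent uniform $\pm1$ entries. We write $\|\cdot\|$ for the Euclidean or operator norm, $P_K$ for orthogonal projection onto $K$, and $H$ for binary entropy. Positive constants $c,C$ may change from line to line, and $n$ is large.

- **(P1)** [12] A random $n\times n$ sign matrix is singular with probability $(1/2+o(1))^n$.
- **(P2)** [13, Corollary 1.2] Suppose an $n\times n$ matrix has at most four fixed, linearly independent rows with entries in $\{0,\pm1\}$. Suppose its other entries are independent and uniform on $\{0,1\}$ or on $\{\pm1\}$. Then it is singular with probability at most $(2^{-1/2}+o(1))^n$.
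- **(P3)** [8, Theorem 1.1] For a random $r\times k$ sign matrix with $r\ge k$,
$$\Pr\big[s_{\min}\le\varepsilon(\sqrt r-\sqrt{k-1})\big]\le(C\varepsilon)^{r-k+1}+e^{-cr}.$$
- **(P4)** Fix $t\in(0,1]$. With probability at least $1-e^{-c(t)n}$, a random $n\times n$ sign matrix has between $tn/2$ and $tn$ singular values in $[0,t\sqrt n]$. Indeed, by [14] the expected proportion tends to $\frac1\pi\int_0^t\sqrt{4-x^2}\,dx\in(t/2,t)$. Changing a row changes the count by at most one, so McDiarmid's inequality applies.
- **(P5)** (Hanson–Wright; see [15].) For a random sign vector $w$ and a fixed subspace $U$ of dimension $k$, we have $\Pr[\|P_Uw\|^2<k/2]\le2e^{-ck}$.
- **(P6)** For a random $s\times n$ sign matrix $A$ and a fixed $k$-dimensional subspace $K\subseteq\mathbb R^n$,
$$\Pr\big[\|A|_K\|\ge\tau\big]\le9^{s+k}e^{-\tau^2/8}.$$
This is Hoeffding's inequality applied on $1/4$-nets of the two unit spheres.

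We will often meet sign matrices that are random except for one column equal to $\mathbf 1$. Multiplying their rows by independent signs makes them fully random. We call this *randomising the rows*.

## 4. Proof of Theorem 1

In this section, *negligible* means at most $(1/2+o(1))^n$ in absolute value.

### 4.1. Counting by flips

Let $M$ be a uniform $n\times n$ matrix with entries in $\{0,1\}$. To *flip* a column $v$ is to replace it by $\mathbf 1-v$. Modulo $\mathbf 1$, this negates it.

Call $M$ *generic* if any $n-1$ of its columns, together with $\mathbf 1$, are linearly independent. Genericity is invariant under flips. Passing to signs, randomising the rows and using (P1) shows that non-genericity has negligible probability.

For generic $M$, the space $\{\lambda:M\lambda\in\mathbb R\mathbf 1\}$ is a line spanned by a vector with no zero entry. Flipping column $j$ negates $\lambda_j$.

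Call $M$ *balanced* if its columns form a min-balanced system with $n$ members. Equivalently, $M$ is generic and all $\lambda_j$ have the same sign. Each generic flip orbit thus contains exactly two balanced matrices.

Define a measure by
$$\pi(F)=2^{n-1}\Pr[F\text{ holds and }M\text{ is balanced}].$$
If $F$ is invariant under column permutations, exactly $Q_n\pi(F)$ min-balanced systems with $n$ members satisfy $F$. If $F$ is invariant under flips, then $\pi(F)=\Pr[F\text{ and }M\text{ generic}]$. In particular, the total mass of $\pi$ is $1$ up to a negligible error.

Taking the closure of an event under flips gives
$$\pi(F)\le2^k\Pr[F]\quad\text{if $F$ depends on only $k$ columns.}\tag{2}$$

We also claim that, for every $i$ and every $u\in\{0,1\}^n$,
$$\pi(\text{row }i\text{ equals }u)\le n2^{-n}.\tag{3}$$
Let $M'$ be $M$ without row $i$. If $M$ is balanced, then $\{\nu:M'\nu\in\mathbb R\mathbf 1\}$ is a plane that meets the open positive orthant. A plane meets at most $2n$ open orthants, so at most $2n$ of the $2^n$ flips of any $M'$ have this property. Row $i$ is independent of $M'$. The left side of (3) is therefore at most $2^{n-1}\cdot2^{-n}\cdot2n2^{-n}$, as claimed.

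Finally, consider systems with $k<n$ members and a given carrier of size $r$. Again each flip orbit of $r\times k$ matrices contains at most two of them. So there are at most $2^{rk+1-k}/k!$ such systems. Since $\sum_r\binom nr2^{rk}\le2^{nk}2^{n-k+1}$, the number of all min-balanced systems with fewer than $n$ members is at most
$$2Q_n\sum_{k<n}(n2^{2-n})^{n-k}=O(n2^{-n})Q_n.\tag{4}$$
In particular, there are $(1+o(1))Q_n$ min-balanced systems in all.

### 4.2. Witnesses of size at least three

By Section 2, a balanced $M$ fails to give a facet exactly when it has a *witness*. This is a set $J$ of at least two columns, together with a vector $\mu\in\mathbb R_{>0}^J$, such that
$$M_J\mu\in\{0,1\}^n\setminus\{\mathbf 1\}.$$

For $n\ge3$, two columns form a witness exactly when they are disjoint. Indeed, if they intersect then $\mu_1+\mu_2=1$, and a player in their symmetric difference receives a value in $(0,1)$. If they are disjoint, take $\mu=(1,1)$.

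We show that having a witness of size $k\ge3$ has negligible $\pi$-measure. Fix $\delta\in(0,1/2)$.

Let $F_J$ be the event that $M_J$ has rank $k=|J|$ and $M_J\mu\in\{0,1\}^n$ for some $\mu>0$. Choose $k$ independent rows of $M_J$. They are nonzero, so they satisfy $\langle u,\mu\rangle=1$, and these equations determine $\mu$. Every other row is zero or belongs to the antichain $\{u:\langle u,\mu\rangle=1\}$. By Sperner's theorem,
$$\Pr[F_J]\le\binom nk\rho_k^{\,n-k},\qquad\rho_k=2^{-k}\left(1+\binom k{\lfloor k/2\rfloor}\right).$$
Here $\rho_k\le1/2$ for $k\ge3$, and $\rho_k=O(k^{-1/2})$. By (2), witnesses of size $k$ contribute at most $\binom nk^22^k\rho_k^{n-k}$.

- Sizes $3\le k\le\delta n$ contribute at most $n\,2^{(2H(\delta)+2\delta-1)n}$.
- Sizes $\delta n<k\le(1-\delta)n$ contribute at most $n\,8^n(C/\sqrt{\delta n})^{\delta n}$, which is superexponentially small.
- For $k>(1-\delta)n$, note that $M_J$ has a zero row because $M_J\mu\ne\mathbf 1$. So some row of $M$ has fewer than $\delta n$ ones. By (3), this has measure at most $n^22^{(H(\delta)-1)n}$.

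Since $\delta$ is arbitrary, the total is negligible. Together with (4), this proves the upper bound in (a).

### 4.3. Sharpness in (a)

Let $G$ be the event that the first three columns sum to a constant vector modulo 2. It is flip-invariant and has probability $2^{1-n}$.

Conditionally on $G$, any two columns are independent and uniform. So with probability $1-o(1)$, every pair of columns shows all four patterns $00,01,10,11$. When the first two columns show all four patterns, the first three columns and $\mathbf 1$ are linearly independent. Conditioning on these three columns and applying (P2) to the transposes shows that $M$ is generic with conditional probability $1-o(1)$.

Hence the flip-invariant event that $G$ holds and all pairs show all patterns has $\pi$-measure $(1-o(1))2^{1-n}$. Its matrices are intersecting.

Flipping all columns preserves balancedness and changes the constant modulo 2. So in half of these balanced matrices the constant is $0$. In that case half the sum of the first three columns is a 0/1 vector, which gives a witness. The proportion of exceptions is therefore at least $(1-o(1))2^{-n}$. This completes (a).

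### 4.4. The second term

Let $D_{ij}$ be the event that columns $i$ and $j$ are disjoint. Flipping columns $3,\dots,n$ gives
$$\pi(D_{12})=2\Pr[D_{12},\ M\text{ generic},\ \lambda_1\lambda_2>0].$$

On $D_{12}$, let $v_1,v_2$ be the first two columns and put $v_0=\mathbf 1-v_1-v_2$. Replacing $(v_1,v_2)$ by $(v_2,v_0)$ is a permutation of $D_{12}$ of order three. Its orbits that contain a non-generic matrix have negligible total probability.

Consider any other orbit. Let $\ell$ be a nonzero functional vanishing on $\mathbf 1$ and on columns $3,\dots,n$. The numbers $\ell(v_0),\ell(v_1),\ell(v_2)$ are nonzero and sum to zero. So exactly two of the three pairs have opposite signs.

Since $\lambda_1\ell(v_1)+\lambda_2\ell(v_2)=0$, exactly two of the three matrices in the orbit have $\lambda_1\lambda_2>0$. Up to a negligible error, therefore,
$$\pi(D_{12})=2\cdot\tfrac23\cdot(3/4)^n=(3/4)^{n-1}.$$

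By (2), we have $\pi(D_{12}\cap D_{13})\le8(5/8)^n$ and $\pi(D_{12}\cap D_{34})\le16(9/16)^n$. The Bonferroni inequalities give
$$\pi\Big(\bigcup_{i<j}D_{ij}\Big)=\binom n2(3/4)^{n-1}+O\big(n^3(5/8)^n\big).$$
Together with §4.2 and (4), this proves (b). ∎

## 5. Proof of Theorem 2

A further 0/1 vector in the cone certifies a non-facet and can be checked by linear algebra. So the problem is in coNP.

For hardness we use positive 1-in-3 SAT, which is NP-complete [16]. An instance is a list of triples of distinct Boolean variables. It asks for an assignment with exactly one true variable in each triple.

**A system of equations.** Let $W$ consist of two new variables $t,f$, and of $x,x'$ for each variable $x$ of the instance. Impose
$$x+x'=t+f\quad\text{for each variable }x,\qquad x+y=z'+f\quad\text{for each triple }\{x,y,z\}.$$
Consider 0/1 solutions with $t=1$. If $f=1$, all variables equal $1$. If $f=0$, then $x'=1-x$, and the triple equations become $x+y+z=1$. So the instance is satisfiable exactly when there is a solution with $t=1$ other than the all-ones solution.

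**The set system.** Let $U$ contain four copies $a_1,\dots,a_4$ of each $a\in W$. There are two coalitions, labelled $u$ and $\bar u$, for each $u\in U$. We specify each player by the four coalitions containing it:

1. $\{u,\bar u,v,\bar v\}$, for all distinct $u,v\in U$;
2. $\{a_1,\bar a_i,v,\bar v\}$, for $a\in W$ and $i=2,3,4$, where $v$ is a copy of another variable;
3. $\{a_1,a_2,a_3,a_4\}$, for $a\in W$;
4. $\{a_1,b_1,\bar c_1,\bar d_1\}$, for each equation $a+b=c+d$;
5. $\{\bar t_1,\bar t_2,\bar t_3,\bar t_4\}$.

Let $M$ be the incidence matrix, with players as rows. It has polynomial size, and $M(\frac14\mathbf 1)=\mathbf 1$. The rows of type 1 make the system intersecting.

Suppose $M\nu=0$. Type 1 gives $\nu_u+\nu_{\bar u}=0$ for all $u$. Type 2 then gives $\nu_{a_i}=\nu_{a_1}$, and type 3 gives $\nu=0$. So the system is min-balanced.

**The 0/1 vectors in its cone.** Let $\mu\ge0$ be such that $M\mu$ is a 0/1 vector, and put $p_u=\mu_u+\mu_{\bar u}$. If at most one $p_u$ is positive, types 1 and 3 show that $\mu$ is zero or a unit vector.

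Otherwise let $p_u,p_v>0$. For every third element $s$, type 1 gives $p_u+p_v=p_u+p_s=p_v+p_s=1$. So $p\equiv1/2$.

The type 2 sums are now positive, so they equal $1$, which gives $\mu_{a_i}=\mu_{a_1}$. Type 3 gives $\alpha_a:=4\mu_{a_1}\in\{0,1\}$. A type 4 sum equals
$$1+(\alpha_a+\alpha_b-\alpha_c-\alpha_d)/4>0,$$
so $\alpha$ satisfies every equation. The type 5 sum is $2-\alpha_t$, so $\alpha_t=1$.

Conversely, every 0/1 solution $\alpha$ with $\alpha_t=1$ gives such a vector, namely $\mu_{a_i}=\alpha_a/4$ and $\mu_{\bar a_i}=1/2-\alpha_a/4$. The all-ones solution gives the carrier. Hence the cell is nonempty exactly when the instance is satisfiable.

**The exact cone.** Add a player lying in no coalition, and represent each class modulo $\mathbf 1$ by the vector vanishing at that player. Then $X_E$ becomes $X_T\cup(-X_T)$. Our cone lies in the nonnegative orthant, so the cell is empty in $X_E$ exactly when it is empty in $X_T$. ∎

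## 6. Two lemmas on random sign matrices

In both lemmas, $I\subseteq[n]$ is fixed with $|I|\ge n/4$. The estimates are uniform in $I$.

**Lemma 5.** There is an absolute constant $C_0\ge1$ with the following property. If $A$ is a random $r\times n$ sign matrix with $r\in\{n-2,n\}$, then with probability at least $1-e^{-cn}$ we have $\|A\|\le6\sqrt n$ and
$$\sqrt n\,\|z\|\le C_0\big(\|z_I\|_1+\|Az\|\big)\quad\text{for all }z\in\mathbb R^n.\tag{5}$$

*Proof.* The norm bound follows from (P6).

By (P3), any fixed set of at most $0.8n$ columns has $s_{\min}\ge c\sqrt n$, except with probability $e^{-cn}$. Take $\delta>0$ small. By a union bound, this holds simultaneously for all column sets $I^c\cup J$ with $J\subseteq I$ and $|J|=\lfloor\delta n\rfloor$, except with exponentially small probability.

Given $z$, let $J$ index the $\lfloor\delta n\rfloor$ entries of $z_I$ of largest absolute value. Put $v=z_{I\setminus J}$. Then $\|v\|\le\|z_I\|_1/\sqrt{\delta n}$, and
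$$c\sqrt n\,\|z-v\|\le\|Az\|+6\sqrt n\,\|v\|.$$
These two bounds give (5). ∎

**Lemma 6.** There is an absolute constant $C_1$ such that a random $(n-2)\times n$ sign matrix $A$ has the following property with probability $1-o(1)$. Every $z$ satisfying
$$Az\in\{\pm1\}^{n-2},\qquad\|z_I\|_1\le1+\|z\|\tag{6}$$
has the form $z=\pm e_j+h$, where $Ah=0$ and $\|h\|\le C_1/\sqrt n$.

*Proof.* We may discard the events that Lemma 5 fails or that $A$ has rank less than $n-2$, the latter by (P1). By (5), every solution of (6) has $\|z\|\le2C_0$. So it lies in
$$Z=\{z:\|z\|\le R,\ \|z_I\|_1\le R\},\qquad R=2C_0+1.$$
Put $C_1=2C_0(R+1)$.

**Step 1: sparse images.** There is $\delta>0$ such that, with probability $1-o(1)$,
$$|\operatorname{supp}Ah|\le\delta n\quad\Longrightarrow\quad\|Ah\|\le\sqrt n\,\|h\|/C_1.\tag{7}$$

Fix a set $S$ of $s=\lfloor\delta n\rfloor$ rows and condition on the other rows. If they are linearly independent, their kernel has dimension $s+2$. Apply (P6) to the rows in $S$ and this kernel. Summing over $S$, the failure probability is at most
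$$\binom ns9^{2s+2}e^{-n/(8C_1^2)}.$$
This is $o(1)$ for small $\delta$.

**Step 2: solutions are close to unit vectors.** Put $\varepsilon=\sqrt\delta/3$. Let $Z'$ be the set of points of $Z$ at distance at least $\varepsilon$ from every $\pm e_j$. We show that, with probability $1-o(1)$, no $z\in Z'$ has $Az\in\{\pm1\}^{n-2}$.

Fix $z\in Z'$. For a random sign vector $\xi$, put $Y=(\langle\xi,z\rangle^2-1)^2$. Then
$$\begin{aligned}\mathbb EY&=(\|z\|^2-1)^2+2\Big(\|z\|^4-\sum z_i^4\Big)\\&\ge(\|z\|^2-1)^2+2\|z\|^2\big(\|z\|^2-\|z\|_\infty^2\big).\end{aligned}$$
The last expression vanishes only when $\|z\|=\|z\|_\infty=1$. On $Z'$ we have $\|z\|^2-2\|z\|_\infty+1\ge\varepsilon^2$. By compactness in these two parameters, $\mathbb EY\ge a$ for some $a>0$ independent of $n$ and $z$.

Khintchine's inequality bounds $\mathbb EY^2$ in terms of $R$. By the Paley–Zygmund inequality, $\langle\xi,z\rangle$ is at least a constant distance from $\{\pm1\}$ with at least constant probability. The rows are independent, so Chernoff's bound gives a constant $\beta>0$ with
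$$\Pr\big[\operatorname{dist}(Az,\{\pm1\}^{n-2})\le\beta\sqrt n\big]\le e^{-\beta n}\quad\text{for each }z\in Z'.\tag{8}$$

Write $z=z^{\rm big}+z^{\rm sm}$, where $z^{\rm big}$ keeps the entries exceeding $n^{-1/4}$ in absolute value. It has at most $R^2\sqrt n$ nonzero entries. So the possible vectors $z^{\rm big}$ can be covered by $e^{o(n)}$ balls of any fixed radius. Put $\sigma=\beta/25$ and split $Z'$ into two parts.

*Points with $\|z^{\rm sm}\|\le\sigma$.* This part is covered by $e^{o(n)}$ balls of radius $2\sigma$. So it contains a $4\sigma$-net of size $e^{o(n)}$. If one of its points is mapped to a sign vector, some net point is mapped to within $24\sigma\sqrt n<\beta\sqrt n$ of that sign vector. By (8), this has probability $o(1)$.

*Points with $\|z^{\rm sm}\|>\sigma$.* Fix a small $\tau>0$. On $Z$ we have $\|z_I^{\rm sm}\|^2\le Rn^{-1/4}$. So the restrictions $z_I$ are covered by $e^{o(n)}$ balls of radius $\tau$. The restrictions $z_{I^c}$ are covered by $(3R/\tau)^{3n/4}$ such balls. Thus this part contains a $4\tau$-net of size at most $e^{o(n)}(3R/\tau)^{3n/4}$.

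Suppose one of its points is mapped to a sign vector. Then some net point $z^\circ$ is mapped to within $24\tau\sqrt n$ of that vector. So at least $0.9n$ coordinates of $Az^\circ$ are within $100\tau$ of $\pm1$.

In each row, condition on the signs multiplying the big entries of $z^\circ$ and apply the Berry–Esseen theorem to the rest. The coordinate is within $100\tau$ of $\pm1$ with probability at most $C(\tau+n^{-1/4})/\sigma$. The total probability is therefore at most
$$e^{o(n)}\Big[2\,(3R/\tau)^{3/4}\,(2C\tau/\sigma)^{9/10}\Big]^n.$$
Since $9/10>3/4$, this is $o(1)$ for small $\tau$.

**Step 3: conclusion.** By Step 2, a solution of (6) has the form $z=\pm e_j+h$ with $\|h\|<\varepsilon$. The entries of $Ah$ lie in $\{0,\pm2\}$, and $\|Ah\|^2\le36\varepsilon^2n=4\delta n$. So (7) applies. By (5) and (7),
$$\sqrt n\,\|h\|\le C_0(R+1)+C_0\|Ah\|\le\tfrac12C_1+\tfrac12\sqrt n\,\|h\|.$$
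Hence $\|h\|\le C_1/\sqrt n$. Now (7) gives $\|Ah\|\le1$, which forces $Ah=0$. ∎

## 7. Proof of Theorem 3

We represent a coalition $S$ by the sign vector $2\chi_S-\mathbf 1$. Modulo $\mathbf 1$, this only rescales $X_E$.

### 7.1. The upper bound

Given $w$ and $k$ ordered generators, at most one of the $2^k$ choices of signs of the generators produces a cell. So the number of cells with at most $n-2$ generators is at most
$$\sum_{k\le n-2}\frac{2^{n(k+1)-k}}{k!}=O(n^22^{-n})Q_n.$$

Let $A$ be an $n\times n$ sign matrix and $w$ a sign vector. Call $(A,w)$ *lonely* if:

- $A$ is invertible;
- the first $n-1$ entries of $A^{-1}w$ are nonzero;
- no other sign vector $w'$ gives the same signs in the first $n-1$ entries of $A^{-1}w'$.

An empty cell with $n-1$ ordered generators gives a lonely pair, by appending $\mathbf 1$ as the last column. Negating any subset of the generators gives $2^{n-1}$ lonely pairs, and different ordered cells give different pairs.

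There are $2^{n^2}$ pairs $(A,w)$ in which the last column of $A$ is $\mathbf 1$. Loneliness is preserved by randomising the rows of $(A,w)$. Therefore
$$F_E(n)\le nQ_n\Pr[(A,w)\text{ is lonely}]+O(n^22^{-n})Q_n,\tag{9}$$
where $A$ and $w$ are now fully random.

We show that the sign vector of $A^{-1}w$ almost always lies in a small set depending only on $A$. Put $\gamma=1/(2C_0)$. Fix $\delta,t\in(0,1)$ with
$$9^\delta e^{-\gamma^2/8}<1,\qquad\frac{\gamma}{2\sqrt t}\ge1+\frac1\delta.$$
Let $K$ be spanned by the right singular vectors of $A$ with singular value at most $\delta\sqrt n$. Let $U$ be spanned by the left singular vectors with singular value at most $t\sqrt n$.

By (P1), (P4), (P5) and Lemma 5, the following all hold outside an event of probability $e^{-cn}$: the matrix $A$ is invertible, (5) holds with $I=[n]$, and
$$\dim K\le\delta n,\qquad\|P_Uw\|^2\ge tn/4.$$
Then $z=A^{-1}w$ satisfies
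$$\|z\|\ge\frac{\|P_Uw\|}{t\sqrt n}\ge\frac1{2\sqrt t},\qquad\|z-P_Kz\|\le\frac{\|w\|}{\delta\sqrt n}=\frac1\delta.$$
Let $s$ be the sign vector of $z$, taking $+1$ at zero entries. By (5),
$$\|P_Ks\|\,\|z\|\ge\langle s,P_Kz\rangle\ge\|z\|_1-\frac{\sqrt n}\delta\ge\sqrt n\Big(2\gamma\|z\|-1-\frac1\delta\Big)\ge\gamma\sqrt n\,\|z\|.$$
So $\|P_Ks\|\ge\gamma\sqrt n$.

By (P6) for a single row, at most $2^n9^{1+\delta n}e^{-\gamma^2n/8}\le2^ne^{-cn}$ sign vectors satisfy this inequality. For fixed $A$, distinct lonely vectors $w$ give distinct vectors $s$. Hence $\Pr[(A,w)\text{ is lonely}]\le2e^{-cn}$, and (9) gives the upper bound.

### 7.2. The lower bound

We construct empty cells with $w=N\setminus\{p,q\}$ in which no generator contains both $p$ and $q$. Take $p=n-1$ and $q=n$.

**Construction.** Let $A$ be an $(n-2)\times n$ sign matrix whose last column is $\mathbf 1$ and whose other entries are random. Independently, let $d_1,\dots,d_{n-1}$ be independent and uniform on $\{-1,0,1\}$, and put $d_n=0$. Set $I=\{j<n:d_j=0\}$.

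Extend $A$ to an $n\times n$ sign matrix $\hat A$ with last column $\mathbf 1$. For $j<n$, its entries in rows $p$ and $q$ are
$$(\hat A_{pj},\hat A_{qj})=\begin{cases}(1,-1)&\text{if }d_j=1,\\(-1,1)&\text{if }d_j=-1,\\(-1,-1)&\text{if }d_j=0.\end{cases}$$
For every $z\in\mathbb R^n$,
$$(\hat Az)_p-(\hat Az)_q=2\langle d,z\rangle,\qquad(\hat Az)_p+(\hat Az)_q=2\Big(z_n-\sum_{j\in I}z_j\Big).\tag{10}$$

Call $(A,d)$ *good* if the following hold.

- **(G1)** The matrix $A$ satisfies (5) and the conclusion of Lemma 6 for the set $I$.
- **(G2)** The space $\ker A\cap d^\perp$ is a line, spanned by a vector $\lambda$ with $\lambda_j\ne0$ for all $j<n$.
- **(G3)** We have $|\langle d,h\rangle|\le n^{1/4}\|h\|$ for all $h\in\ker A$.

These conditions are unaffected by randomising the rows of $A$. Each holds with probability $1-o(1)$, as follows.

For (G1), condition on $d$ and note that $|I|\ge n/4$ with probability $1-o(1)$.

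For (G2), condition on a vector $d$ with at least two nonzero entries, and append it to $A$ as a row. By (P2) and a union bound, all minors obtained by deleting one column $j<n$ are nonzero with probability $1-o(1)$.

For (G3), by (P1) we may assume $\dim\ker A=2$. Then $\mathbb E_d\|P_{\ker A}d\|^2\le2$, and Markov's inequality applies.

Negating column $j<n$ of $A$ together with $d_j$ preserves $I$ and goodness, and it negates $\lambda_j$. So in exactly a fraction $2^{2-n}$ of the good pairs, $\lambda_1,\dots,\lambda_{n-1}$ have a common sign. Fix such a pair and take that sign to be positive.

**The pair gives a cell.** By (5),
$$\sum_{j\in I}\lambda_j-\lambda_n\ge(\sqrt n/C_0-1)\|\lambda\|>0.$$
Scale $\lambda$ so that the left side equals $2$. Then $\|\lambda\|=O(n^{-1/2})$, and (10) gives
$$\hat A\lambda=(0,\dots,0,-2,-2).$$
Since $\ker\hat A\subseteq\ker A\cap d^\perp=\mathbb R\lambda$, the matrix $\hat A$ is invertible. Moreover,
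$$w=(1,\dots,1,-1,-1)=\hat A(\lambda+e_n).$$
So the first $n-1$ columns of $\hat A$, together with $w$, form a cell of $X_E$.

**The cell is empty.** Let $x=\hat Az$ be a sign vector with $z_1,\dots,z_{n-1}\ge0$. By (10),
$$\|z_I\|_1=z_n-\frac{x_p+x_q}2\le\|z\|+1.$$
By (G1), we can write $z=\theta e_j+h$ with $\theta=\pm1$, $Ah=0$ and $\|h\|\le C_1/\sqrt n$.

The entries of $\hat Ah=x-\theta\hat Ae_j$ lie in $\{0,\pm2\}$. So $\langle d,h\rangle$ is an integer, by (10). By (G3), its absolute value is at most $C_1n^{-1/4}<1$. Thus $\langle d,h\rangle=0$, and $h=\kappa\lambda$ with $\kappa\in\{0,\pm1\}$.

The value $\kappa=-1$ would make $z_i<0$ for $i<n$, $i\ne j$. If $j<n$, then $\theta=-1$ would make $z_j<0$. Two cases remain.

- If $\kappa=0$, then $x$ is a generator or $\pm\mathbf 1$.
- If $\kappa=1$, then $\theta\hat Ae_j$ must equal $+1$ in both rows $p$ and $q$. No generator does. So $j=n$, $\theta=1$ and $x=w$.

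Hence the cell is empty.

**Counting.** The matrix $\hat A$ determines $(A,d)$. So for this $w$ we obtain at least
$$(1-o(1))\,\frac{2^{(n-2)(n-1)}\,3^{n-1}\,2^{2-n}}{(n-1)!}=(1-o(1))\,n\Big(\frac38\Big)^{n-1}Q_n$$
empty cells. Permuting the players and negating all vectors both preserve empty cells. So the same bound holds for each of the $2\binom n2$ coalitions $w$ of size $2$ or $n-2$. This proves the lower bound.

### 7.3. The conjectured facets

Every proper carrier lies in one of the $n$ sets of size $n-1$. By §4.1, the list conjectured in [1], including conjugates, therefore has at most
$$(2+o(1))\,nQ_{n-1}=(2+o(1))\,n^24^{1-n}Q_n$$
members. Dividing by the lower bound for $F_E(n)$ gives $(2+o(1))\,n^{-1}(2/3)^{n-1}$. This completes the proof of Theorem 3. ∎
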